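\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G^\ep}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\bdy}{\partial}
\newcommand{\IG}{\mathrm{IG}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Energy}{Energy}
\DeclareMathOperator{\Lip}{Lip}

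\title{A short proof of the energy and continuity estimates\\
for harmonic functions on mated-CRT maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mated-CRT maps are random planar maps which come with an embedding into the plane, described by
space-filling SLE and $\gamma$-Liouville quantum gravity (LQG). Gwynne, Miller, and Sheffield showed
that, outside an event of polynomially small probability, discrete harmonic functions on these maps
satisfy a Dirichlet energy bound and a H\"older estimate in this embedding. We give a short proof of
both theorems, and of the accompanying Green's function bound, for every $\gamma\in(0,2)$.
We count the edges inside a Euclidean disk using Euler's formula and the LQG mass of the disk, which
removes the need for moment bounds on the degree and shape of a typical cell. The count gives one
inequality for sums of squared edge lengths, and the three theorems follow from it by deterministic
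arguments.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Random planar maps are discrete models of Liouville quantum gravity (LQG) surfaces. One way to study
their conformal structure is to draw them in the plane and compare discrete harmonic functions with
functions of a complex variable. This is most tractable for \emph{mated-CRT maps}, which we now define.

Fix $\gamma\in(0,2)$, and let $(L,R)$ be a pair of two-sided Brownian motions with correlation
$-\cos(\pi\gamma^2/4)$. Call two times $s\le t$ \emph{$L$-identified} if $L_s=L_t=\min_{[s,t]}L$, and
similarly for $R$. The map $\G$ has vertex set $\ep\Z$. Vertices $x<y$ are adjacent if a time in
$[x-\ep,x]$ is $L$-identified or $R$-identified with a time in $[y-\ep,y]$. The edge is doubled if both
happen and $y>x+\ep$. This graph is planar, since one can draw the two kinds of edges on opposite sides
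of the real line. By Brownian scaling, the law of the rooted graph $(\G,0)$ is the same for all $\ep$.

Gwynne, Miller, and Sheffield~\cite{GMS19} proved quantitative estimates for harmonic functions on $\G$.
Their estimates have been used to study the spectral dimension of random planar maps~\cite{GM21},
convergence to Liouville Brownian motion~\cite{BG22}, and internal DLA~\cite{BRG22}. They complement the
invariance principle of~\cite{GMS21,GMS22}, recently extended to tree-weighted maps in~\cite{Hol26},
which gives no rate of convergence.

The only proof of these estimates known to us is the original one. It studies the squared diameter times
the degree, divided by the area, of the cell which contains a given point. Moment bounds for this quantity
on a $0$-quantum cone are imported from~\cite[Section 4]{GMS21}. The quantity is then localized, its
maximum and its correlations are bounded, and the result is carried to the $\gamma$-quantum cone by
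several changes of measure. H\"older continuity is deduced from random walk crossing estimates and
Wilson's algorithm. The proof given here is shorter for three reasons.

\begin{enumerate}
\item \emph{We count edges by position and scale.} A disk of LQG mass $M$ contains at most $M/\ep$ cells,
hence at most $6M/\ep$ edges. One of these edges can be comparable in size to the disk only if a certain
smaller disk has mass at most $\ep$. The expected sum of the resulting bounds over all scales is
controlled by the occupation measure of a random walk with drift. No vertex degree is ever estimated.
\item \emph{This bound is local, and uniform in the additive constant of the field.} So the logarithmic
singularity of the cone only changes a threshold, and there is no passage between different cones.
Concentration follows from truncation and one total variation estimate.
\item \emph{The resulting inequality holds for all sets at once.} H\"older continuity, in the interior
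and at the boundary, then follows from a classical argument for the logarithm of a superharmonic function.
\end{enumerate}

Several ideas are borrowed. From~\cite{GMS19} we keep the reduction of energy bounds to sums of squared
diameters, the second moment method with centering by circle averages, the averaging over circles, and
the arguments for Lemmas~\ref{lem-K}(b) and~\ref{lem-diam}. Controlling cells by comparing the LQG masses
of disks which they contain and disks which contain them goes back to~\cite{GHM20}
and~\cite[Section 4]{GMS21}. Lemma~\ref{lem-circle} is a discrete form of Moser's logarithmic
estimate~\cite{Mos61} combined with the Courant--Lebesgue lemma~\cite{Cou50}. Related energy arguments
for planar graphs appear in~\cite[Section 4]{BCLR25}, and a Harnack inequality for $\G$ is derived
from~\cite{GMS19} in~\cite[Proposition 3.8]{BG22}.

No result of~\cite{GMS19} or~\cite{GMS21} is used as an input. The facts we quote about SLE and LQG are
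all stated in Sections~\ref{sec-embedding} and~\ref{sec-background}.

\subsection{The SLE/LQG embedding}\label{sec-embedding}

Let $h$ be the circle average embedding of a $\gamma$-quantum cone, and let $\mu$ be its LQG area measure.
Let $\eta$ be an independent whole-plane space-filling SLE$_{\kappa'}$ from $\infty$ to $\infty$, with
$\kappa'=16/\gamma^2$. Parameterize it so that $\eta(0)=0$ and $\mu(\eta([s,t]))=t-s$.
By~\cite[Theorem 1.9 and Section 8.2]{DMS21}, we can couple $(h,\eta)$ with $(L,R)$ so that
$\eta(s)=\eta(t)$ exactly when $s$ and $t$ are joined by a finite chain of $L$- and $R$-identifications.

The \emph{cell} of a vertex $x$ is $H_x:=\eta([x-\ep,x])$. For $S\subset\C$, let $\V(S)$ be the set of
vertices whose cells meet $S$, and let $\G(S)$ be the subgraph which they span. Cells are compact and
connected, finitely many of them meet each bounded set, and adjacent cells intersect. We need two further
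consequences of the construction.
\begin{itemize}
\item[(G1)] At most $6\mu(S)/\ep$ edges have both of their cells contained in a given Borel set $S$.
\item[(G2)] If $S$ is compact and connected, then $\G(S)$ is connected.
\end{itemize}
For (G1), cells have mass $\ep$ and overlap in $\mu$-null sets, so $S$ contains at most $\mu(S)/\ep$ of
them. By Euler's formula, $n$ vertices of a loopless planar graph with edge multiplicities at most two
span at most $6n$ edges. For (G2), the description of $\eta$ by identifications shows that the cells
containing any one point span a connected subgraph. A disconnection of $\G(S)$ would therefore split $S$
into two disjoint non-empty closed sets.

\subsection{Basic notation and setup}

We write $B_r(z)$ for the open disk of radius $r$ about $z$, $\D=B_1(0)$, and $B_r(S)$ for the open
$r$-neighborhood of a set $S$. The relation $a\preceq b$ means that $a\le Cb$ for a constant $C$ depending
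only on $\gamma$. We fix $\rho\in(0,1)$ and always take $\ep$ small enough in terms of $\gamma$ and $\rho$.
The constants in $O_\ep(\cdot)$ may depend on everything fixed in the statement at hand.

Sums over edges count multiplicity. The Dirichlet energies of a function $u$ on a graph $G$ and of a
function $f$ on a domain $D$ are
\[
\Energy(u;G):=\sum_{\text{edges }\{x,y\}}(u(x)-u(y))^2,\qquad \Energy(f;D):=\int_D|\nabla f(z)|^2\,dz .
\]

Let $D\subset B_\rho(0)$ be open and let $f:\ol D\to\R$ be continuous. The \emph{interior vertices} are
those of $\V(\ol D)\setminus\V(\bdy D)$. Their cells lie in $D$ and their neighbors lie in $\V(D)$, so the
maximum principle and Dirichlet's principle apply with boundary $\V(\bdy D)$. Let
$\mathfrak f^\ep:\V(\ol D)\to\R$ be discrete harmonic at the interior vertices, with
\[
\mathfrak f^\ep(x)=\max_{H_x\cap\bdy D}f\qquad\text{for }x\in\V(\bdy D).
\]
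The statements in~\cite{GMS19} concern the restriction of $\mathfrak f^\ep$ to $\V(D)\subset\V(\ol D)$,
so they are implied by the ones below.

\subsection{Main results}

The following are Theorems 1.3, 1.4, and 1.5 of~\cite{GMS19}. In each of them $\alpha>0$ depends only on
$\gamma$. We say that $D$ has \emph{$C$-bounded convexity}, for $C\ge1$, if any $z,w\in D$ are joined by a
path in $D$ of length at most $C|z-w|$. We write $\Lip(\cdot)$ for the optimal Lipschitz constant.

\begin{thm}[Dirichlet energy]\label{thm-energy}
Suppose that $D$ has $C$-bounded convexity and that $f$ is continuously differentiable on $D$ with a
Lipschitz gradient. There is a constant $A$, depending only on $\gamma$, $D$, $\Lip(f)$, and
$\Lip(\nabla f)$, such that with probability $1-O_\ep(\ep^\alpha)$,
\[
\Energy(\mathfrak f^\ep;\G(\ol D))\le A\Energy(f;D).
\]
If $\area(\bdy D)=0$, then $A$ can be chosen to depend only on $\gamma$ and $C$.
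\end{thm}

We also recover the version of this theorem in which $D$ and $f$ vary with
$\ep$~\cite[Theorem 3.2]{GMS19}; see Theorem~\ref{thm-energy-quant}.

\begin{thm}[Green's function]\label{thm-green}
Let $\mathrm{Gr}^\ep$ be the expected number of visits to $0$, given $\G$, made by simple random walk
started at $0$ before it leaves $\V(B_\rho(0))$. There is a constant $A=A(\gamma)$ such that with
probability $1-O_\ep(\ep^\alpha)$,
\[
\mathrm{Gr}^\ep/\deg(0)\ge A^{-1}\log\ep^{-1}.
\]
Moreover, $\G$ is a.s.\ recurrent.
\end{thm}

\begin{thm}[H\"older continuity]\label{thm-holder}
Suppose that $D$ is simply connected and that $f|_{\bdy D}$ is $\chi$-H\"older continuous. There are
constants $\xi=\xi(\gamma,\chi)>0$ and $A'=A'(f,D,\gamma)$ such that with probability $1-O_\ep(\ep^\alpha)$,
\[
|\mathfrak f^\ep(x)-\mathfrak f^\ep(y)|\le A'\big(\ep\vee|\eta(x)-\eta(y)|\big)^\xi
\qquad\text{for all }x,y\in\V(\ol D).
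\]
\end{thm}

Applying this to $f=\operatorname{Re}z$ and $f=\operatorname{Im}z$, and using Lemma~\ref{lem-diam} below,
we obtain~\cite[Corollary 1.6]{GMS19}.

\begin{cor}[Embedded edges]
Suppose that $D$ is simply connected. Map $\V(\ol D)$ into $\R^2$ by the two functions $\mathfrak f^\ep$
just described. There exists $\xi'=\xi'(\gamma)>0$ such that with probability $1-O_\ep(\ep^\alpha)$, every
edge has length $O_\ep(\ep^{\xi'})$ under this map.
\end{cor}

\subsection{Outline}

Section~\ref{sec-prelim} collects the background, bounds the size of the cells, and states the key estimate,
Proposition~\ref{prop-key}. Section~\ref{sec-harmonic} deduces the three theorems from it.
Section~\ref{sec-key} proves the key estimate, using one lemma about the Gaussian free field (GFF) which is
proved in Appendix~\ref{sec-gff}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Background on the GFF, LQG, and SLE}\label{sec-background}

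\subsubsection{The Gaussian free field}

Let $g$ be a whole-plane GFF, write $g_r(z)$ for its average on $\bdy B_r(z)$, and normalize it by
$g_1(0)=0$. On $\D$ its covariance is $-\log|w-w'|$. The following standard properties hold whenever
$B_R(z)\subset\D$; see~\cite{She07,DS11} and~\cite[Section 2.2]{MS17}.
\begin{itemize}
\item[(F1)] The variable $g_R(z)$ is centered Gaussian with variance $\log R^{-1}$. The process
$t\mapsto g_{Re^{-t}}(z)-g_R(z)$ is a standard Brownian motion independent of $g_R(z)$. For $r\le R$, the
field $g^{z,r}:=(g(z+r\,\cdot)-g_r(z))|_\D$ has the law of $g|_\D$ and is independent of
$(g_s(z))_{r\le s\le R}$.
\item[(F2)] On $B_R(z)$ we have $g=\mathring g+g_R(z)+\mathfrak h$. Here $\mathring g$ is a zero-boundary GFF
independent of $g|_{\C\setminus B_R(z)}$. The function $\mathfrak h$ is harmonic, is determined by
$g|_{\C\setminus B_R(z)}$, and is centered Gaussian with covariance $-\log|1-(w-z)\ol{(w'-z)}/R^2|$.
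\end{itemize}

\subsubsection{Liouville quantum gravity}

Let $\nu=\nu_g$ be the $\gamma$-LQG measure of $g$. Its restriction to an open set is determined by the
field on that set. With $Q=2/\gamma+\gamma/2$, the coordinate change rule~\cite[Proposition 2.1]{DS11} gives
\begin{equation}\label{eq-scaling}
\nu(z+rS)=e^{X_r(z)}\,\nu_{g^{z,r}}(S)\quad\text{for }S\subset\D,
\qquad X_r(z):=\gamma g_r(z)+\gamma Q\log r .
\end{equation}
The mass $\nu(\D)$ has a finite moment of every order $q\in(-\infty,4/\gamma^2)$
\cite[Theorems 2.11 and 2.12]{RV14}. So for such $q$ and $B_r(z)\subset\D$,
\begin{equation}\label{eq-moments}
\E[\nu(B_r(z))^q]=r^{q\gamma Q-q^2\gamma^2/2}\,\E[\nu(\D)^q]<\infty .
\end{equation}

We use just one property of the quantum cone: $h|_\D$ has the law of $(g-\gamma\log|\cdot|)|_\D$
\cite[Definition 4.10]{DMS21}. We couple the two fields so that they agree, whence
\begin{equation}\label{eq-mu}
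\mu(dw)=|w|^{-\gamma^2}\nu(dw)\quad\text{on }\D .
\end{equation}
For the rest of the paper, fix $p=p(\gamma)$ with $1<p<\min\{2,4/\gamma^2\}$. Since
$\mu(\D)\le\sum_{k\ge0}2^{(k+1)\gamma^2}\nu(B_{2^{-k}}(0))$ and $t\mapsto t^{p-1}$ is subadditive,
\eqref{eq-moments} gives
\begin{equation}\label{eq-mu-moment}
\E[\mu(\D)^{p-1}]\preceq\sum_{k\ge0}2^{-k(p-1)(2-p\gamma^2/2)}<\infty .
\end{equation}

\subsubsection{Space-filling SLE}

Viewed modulo parameterization, $\eta$ is independent of $g$, and its law is invariant under translations
and dilations. We recall its construction from~\cite[Theorems 1.1 and 1.2, Section 1.2.3]{MS17}
and~\cite[Section 1.4.1]{DMS21}.

Put $\chi^\IG=2/\gamma-\gamma/2$. Let $g^\IG$ be an independent copy of $g$ plus an independent uniform
constant in $[0,2\pi\chi^\IG)$. Apart from the law of $g^\IG_R(z)$, it also satisfies (F1) and (F2).
For $a\in\QQ^2$, the left and right boundaries of $\eta$ at the time it hits $a$ are flow lines
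$\eta_a^L,\eta_a^R$ of $g^\IG$. They are determined by $g^\IG$ modulo $2\pi\chi^\IG$, and when stopped at a
stopping time they are local sets in the sense of~\cite{SS13}.

For $a,b\in\QQ^2$, the curve $\eta_a^L$ merges with $\eta_b^L$, and $\eta_a^R$ merges with $\eta_b^R$. The
side on which the merging occurs determines which of $a,b$ is hit first. The boundary of the segment $H(a,b)$
of $\eta$ between the two hitting times consists of these four flow lines, each run until it merges.
The hitting times of the points of $\QQ^2$ are dense.

We need one estimate for $\eta$. It involves neither LQG nor the map.

\begin{lem}[{\cite[Proposition 3.4 and Remark 3.9]{GHM20}}]\label{lem-ghm}
As $s\to0$, the following holds outside an event whose probability decays faster than every power of $s$.
Each segment of $\eta$ which lies in $\D$ and has diameter at least $s^{1/2}$ contains a disk of radius $s$.
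\end{lem}

\subsection{Two masses attached to a disk}

Let $K(z,r)$ be the least positive integer $n$ such that each segment of $\eta$ which lies in $B_r(z)$ and has
diameter greater than $r/30$ contains an open disk of radius $r/n$.

\begin{lem}\label{lem-K}
\begin{itemize}
\item[(a)] $K(z,r)$ has the same law as $K(0,1)$, which has finite moments of all orders.
\item[(b)] $K(z,r)$ is a.s.\ determined by $g^\IG|_{B_{2r}(z)}$ modulo $2\pi\chi^\IG$.
\item[(c)] If $4r\le R$ and $B_R(z)\subset\D$, then the conditional law of $K(z,r)$ given $g_R^\IG(z)$ is at
most a constant, depending only on $\gamma$, times its unconditional law.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from the invariance of $\eta$ and Lemma~\ref{lem-ghm} with $s=1/n$.

For (b), put $B=B_r(z)$ and stop the flow lines from the points of $\QQ^2\cap B$ when they leave $B$. By
locality, each stopped line is conditionally independent of $g^\IG$ given $g^\IG|_{B_{2r}(z)}$. It is also a
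function of $g^\IG$, so it is a function of this restriction. Since $B$ is convex, $H(a,b)\subset B$ if and
only if $\bdy H(a,b)\subset B$, that is, if and only if both pairs of flow lines merge before leaving $B$.
The stopped lines thus determine which pairs $a,b$ have $H(a,b)\subset B$, and the order of each such pair.
They then determine $H(a,b)$ itself, as the closure of the set of rational $c$ which form such a pair with
both $a$ and $b$ and lie between them. Finally, each segment of diameter greater than $r/30$ contains a
segment $H(a,b)$ with the same property, so these segments determine $K(z,r)$.

For (c), let $\Theta$ be $g^\IG_{2r}(z)$ modulo $2\pi\chi^\IG$. By (b), $K(z,r)$ is a function of $\Theta$ and
$(g^\IG)^{z,2r}$. By (F1), the latter field is independent of $(\Theta,g_R^\IG(z))$. The law of $\Theta$ is
uniform. Its conditional law given $g_R^\IG(z)$ is that of a Gaussian of variance at least $\log2$ reduced
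modulo $2\pi\chi^\IG$, which has a bounded density.
\end{proof}

For $B_r(z)\subset\D$, define
\[
M(z,r):=\nu(B_r(z)),\qquad
m(z,r):=\inf\{\nu(B):B\subset B_r(z)\text{ is a disk of radius }r/K(z,r)\},
\]
with $m(z,r)=0$ if $K(z,r)=\infty$. The purpose of $m$ is that
\begin{equation}\label{eq-segment}
\nu(H)\ge m(z,r)\quad\text{for each segment $H\subset B_r(z)$ of $\eta$ with $\diam H>r/30$.}
\end{equation}
Write $M_0=M(0,1)$ and $m_0=m(0,1)$. By~\eqref{eq-scaling},
\begin{equation}\label{eq-factor}
(M(z,r),m(z,r))=e^{X_r(z)}\,(\ol M(z,r),\ol m(z,r)),
\end{equation}
where the last pair is a function of $g^{z,r}$ and $K(z,r)$. It has the law of $(M_0,m_0)$ and is
independent of $X_r(z)$.

\begin{lem}\label{lem-ratio}
The variable $1/m_0$ has finite moments of all positive orders, and $\E[(M_0/m_0)^p]<\infty$.
\end{lem}
\begin{proof}
Each disk of radius $1/n$ in $\D$ contains one of the $O(n^2)$ disks $B_{1/(4n)}(w)\subset\D$ with
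$w\in n^{-1}\Z^2$. Since $K(0,1)$ is independent of $\nu$, \eqref{eq-moments} shows that for $q>0$,
$\E[m_0^{-q}\mid K(0,1)=n]$ is bounded by a polynomial in $n$. Now use Lemma~\ref{lem-K}(a). The second claim
follows by H\"older's inequality, because $p<4/\gamma^2$.
\end{proof}

\subsection{Maximal cell diameter}

\begin{lem}\label{lem-diam}
With probability $1-O_\ep(\ep^{1/5})$, each cell which meets $B_\rho(0)$ has diameter at most $2\ep^{1/10}$.
\end{lem}
\begin{proof}
Put $r=\ep^{1/10}$. Suppose that a cell of diameter greater than $2r$ contains a point $w\in B_\rho(0)$, and
choose $z\in(r/4)\Z^2$ with $|z-w|<r/4$. The cell contains a segment in $\ol{B_{r/2}(z)}$ which joins $w$ to
$\bdy B_{r/2}(z)$. As $\nu\le\mu$ on $\D$, \eqref{eq-segment} gives $m(z,r)\le\ep$. By~\eqref{eq-factor}, for
each fixed $z$ this has probability at most
\[
\ep\,\E[e^{-X_r(z)}]\,\E[1/m_0]\preceq\ep r^{-2-\gamma^2}\le\ep r^{-6}.
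\]
A union bound over the $O(r^{-2})$ possible points $z$ completes the proof.
\end{proof}

\subsection{The key estimate}

For an edge $e=\{x,y\}$ and a set $S\subset\C$, define
\[
H_e:=H_x\cup H_y,\qquad \ell(e):=\diam H_e,\qquad W(S):=\sum_{e\,:\,H_e\cap S\ne\emptyset}\ell(e)^2 .
\]

\begin{prop}\label{prop-key}
Let $\alpha=(p-1)/500$ and $\delta=\ep^\alpha$. There is a constant $A_0=A_0(\gamma)\ge1$ such that for each
$\rho\in(0,1)$, the following hold with probability $1-O_\ep(\ep^\alpha)$.
\begin{itemize}
\item[(i)] $\ell(e)\le\delta$ for every edge $e$ such that $H_e$ meets $B_\rho(0)$.
\item[(ii)] $W(S)\le A_0\area(B_\delta(S))$ for every set $S\subset B_\rho(0)$.
\end{itemize}
\end{prop}

The proof is given in Section~\ref{sec-key}.

\section{Estimates for harmonic functions}\label{sec-harmonic}

Put $\rho'=(1+\rho)/2$. Throughout this section we assume that the conclusions of
Proposition~\ref{prop-key} hold with $\rho'$ in place of $\rho$. Apart from the last step in the proof of
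recurrence, all of the arguments are deterministic.

\subsection{Dirichlet energy bounds}

\begin{lem}\label{lem-test}
Let $\mathcal E$ be a set of edges, with a marked point $z_e\in H_e\cap B_{\rho'}(0)$ for each
$e\in\mathcal E$. Let $\phi$ be a function on their endpoints and let $F:\C\to[0,\infty)$ be measurable.
Suppose that $|\phi(x)-\phi(y)|\le F(w)\ell(e)$ whenever $e=\{x,y\}\in\mathcal E$ and $w\in B_\delta(z_e)$.
Then
\[
\sum_{\{x,y\}\in\mathcal E}(\phi(x)-\phi(y))^2\le A_0\int_\C F(w)^2\,dw .
\]
\end{lem}
\begin{proof}
For $t>0$, let $S_t$ be the set of points $z_e$ for which $(\phi(x)-\phi(y))^2>t\,\ell(e)^2$. Then $F^2>t$ on
$B_\delta(S_t)$. So the sum is at most $\int_0^\infty W(S_t)\,dt\le A_0\int_0^\infty\area\{F^2>t\}\,dt$.
\end{proof}

\begin{thm}\label{thm-energy-quant}
For every $D$, $C$, and $f$ as in Theorem~\ref{thm-energy},
\begin{equation}\label{eq-energy}
\Energy(\mathfrak f^\ep;\G(\ol D))\le A_0C^2\Big(2\Energy(f;D)+8\pi C^2\Lip(\nabla f)^2\delta^2
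+\|\nabla f\|_\infty^2\area(B_\delta(\bdy D))\Big).
\end{equation}
\end{thm}

In particular, suppose that $\area(B_r(\bdy D))\le Cr$ for $r<1$ and that $\Lip(\nabla f)$ and
$\|\nabla f\|_\infty$ are at most $\ep^{-\alpha/4}$. Then the last two terms are $O_\ep(\ep^{\alpha/2})$,
which gives~\cite[Theorem 3.2]{GMS19}.

\begin{proof}
Choose $z_x\in H_x\cap\ol D$ for each $x\in\V(\ol D)$, taking a maximizer of $f$ on $H_x\cap\bdy D$ when
$x\in\V(\bdy D)$. The function $\phi(x)=f(z_x)$ has the same boundary values as $\mathfrak f^\ep$, so its
energy is at least that of $\mathfrak f^\ep$.

For an edge $e=\{x,y\}$ of $\G(\ol D)$, put $z_e=z_x$. Approximate $z_x$ and $z_y$ by points of $D$, and join
these by a path in $D$ of length at most $C\ell(e)+o(1)$. This path stays within $2C\delta+o(1)$ of each
$w\in B_\delta(z_e)$. Integrating $\nabla f$ along it shows that Lemma~\ref{lem-test} applies with
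\[
F=C\big(|\nabla f|+2C\Lip(\nabla f)\delta\big)\one_D+C\|\nabla f\|_\infty\one_{B_\delta(D)\setminus D}.
\]
Since $\area(D)\le\pi$ and $B_\delta(D)\setminus D\subset B_\delta(\bdy D)$, we get~\eqref{eq-energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-energy}]
We may assume that $f$ is not constant. If $\area(\bdy D)=0$, the last two terms in~\eqref{eq-energy} tend to
zero with $\ep$, and we can take $A=3A_0C^2$.

In general $\area(B_\delta(\bdy D))\le4\pi$, so it suffices to bound $\Energy(f;D)/\|\nabla f\|_\infty^2$ from
below. Bounded convexity gives $\|\nabla f\|_\infty\ge\Lip(f)/C$. Put
$s=\min\{1,\Lip(f)/(4C\Lip(\nabla f))\}$. If $|\nabla f(w)|\ge\frac34\|\nabla f\|_\infty$, then
$|\nabla f|\ge\frac12\|\nabla f\|_\infty$ on $D\cap B_s(w)$. The ratio is therefore at least
$\frac14\min_{w\in\ol D}\area(D\cap B_s(w))$. This is positive by compactness and depends only on $D$ and $s$.
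\end{proof}

\subsection{Green's function and recurrence}

\begin{proof}[Proof of Theorem~\ref{thm-green}]
The ratio $\mathrm{Gr}^\ep/\deg(0)$ is the effective resistance from $0$ to the complement of
$\V(B_\rho(0))$. It is at least $1/\Energy(\phi;\G)$ for any $\phi$ which equals $1$ at $0$ and vanishes on
this complement~\cite[Chapter 2]{LP16}. Take $\phi(x)=\psi(\eta(x))$, where
\[
\psi(w):=\min\Big\{1,\frac{\log^+(\rho/|w|)}{\log(\rho/\delta)}\Big\}.
\]
Each edge $e$ along which $\phi$ changes has an endpoint $x$ with $\eta(x)\in B_\rho(0)$, and we put
$z_e=\eta(x)$. The Lipschitz constant of $\psi$ on $B_{2\delta}(w)$ is at most
$3/((|w|\vee\delta)\log(\rho/\delta))$. Lemma~\ref{lem-test} gives
\[
\Energy(\phi;\G)\le\frac{9A_0}{\log^2(\rho/\delta)}\int_\D\frac{dw}{(|w|\vee\delta)^2}
\preceq\frac1{\log\ep^{-1}},
\]
which proves the first claim.

It follows that the resistance from $0$ to $\infty$ in $\G$ is at least $A^{-1}\log\ep^{-1}$ with probability
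$1-O_\ep(\ep^\alpha)$. The law of this resistance does not depend on $\ep$, so it is a.s.\ infinite.
\end{proof}

\subsection{H\"older continuity}

Put $\Lambda=e^{15\pi A_0}$, and define $\xi_0\in(0,1)$ by $5^{-\xi_0}=1-1/\Lambda$.

\begin{lem}\label{lem-circle}
Let $r\ge\delta$ and $B_{4r}(z)\subset B_{\rho'}(0)$. Let $u$ be positive on $\V(B_{5r}(z))$ and superharmonic
on $\V(B_{4r}(z))$. Then for some $t\in[r,2r]$,
\[
\max_{\V(\bdy B_t(z))}u\le\Lambda\min_{\V(\bdy B_t(z))}u .
\]
\end{lem}
\begin{proof}
Let $\phi_x=\min\{1,(4-|\eta(x)-z|/r)_+\}$. This function is supported in $\V(B_{4r}(z))$, and its energy is at
most $W(B_{4r}(z))/r^2\le25\pi A_0$. All neighbors of its support lie in $\V(B_{5r}(z))$. Write $u_x=u(x)$.
Multiply the inequality $\sum_{y\sim x}(u_x-u_y)\ge0$ by $\phi_x^2/u_x$ and sum over the support of $\phi$
to get
\[
0\le\sum_{\{x,y\}}(u_x-u_y)\Big(\frac{\phi_x^2}{u_x}-\frac{\phi_y^2}{u_y}\Big)
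=\sum_{\{x,y\}}\bigg[(\phi_x-\phi_y)^2
-\Big(\phi_x\sqrt{\frac{u_y}{u_x}}-\phi_y\sqrt{\frac{u_x}{u_y}}\Big)^2\bigg],
\]
where the sums run over the edges with an endpoint in this support.

Let $\mathcal E$ be the set of edges $e$ such that $H_e$ meets $\ol{B_{2r}(z)}$. At both ends of such an edge
we have $\phi=1$. Put $a_e=|\log u_x-\log u_y|$. Since $|s^{1/2}-s^{-1/2}|\ge|\log s|$ for $s>0$, the last
display gives $\sum_{e\in\mathcal E}a_e^2\le25\pi A_0$. Also $\sum_{e\in\mathcal E}\ell(e)^2\le9\pi A_0r^2$.
An edge $e$ belongs to $\G(\bdy B_t(z))$ only for $t$ in an interval of length $\ell(e)$. By Cauchy--Schwarz,
\[
\int_r^{2r}\sum_{e\in\G(\bdy B_t(z))}a_e\,dt\le\sum_{e\in\mathcal E}\ell(e)a_e\le15\pi A_0r .
\]
So the integrand is at most $\log\Lambda$ for some $t$. The graph $\G(\bdy B_t(z))$ is connected by (G2), and
the claim follows.
\end{proof}

The next lemma will handle interior points and boundary points in the same way.

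\begin{lem}\label{lem-decay}
Let $\delta\le r\le R$ and $B_R(z)\subset B_{\rho'}(0)$. Let $v:\ep\Z\to[0,1]$ be subharmonic on $\V(B_R(z))$,
and suppose that $v$ has a zero in $\V(\bdy B_t(z))$ for every $t\in[r,R)$. Then $v\le(5r/R)^{\xi_0}$ on
$\V(B_r(z))$.
\end{lem}
\begin{proof}
Let $v^*(s)$ be the maximum of $v$ on $\V(B_s(z))$. For $s\in[r,R/5]$ and $b>v^*(5s)$, apply
Lemma~\ref{lem-circle} to $u=b-v$ at radius $s$. On the resulting circle $u$ takes the value $b$, so
$v\le(1-1/\Lambda)b$ on the whole circle. By the maximum principle the same bound holds inside it. Hence
$v^*(s)\le5^{-\xi_0}v^*(5s)$. Iterate this $\lfloor\log_5(R/r)\rfloor$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-holder}]
We may take $\rho=\sup_{w\in D}|w|$, so that dependence on $\rho$ is dependence on $D$. Write
$u=\mathfrak f^\ep$. Let $C_f$ be the H\"older constant of $f|_{\bdy D}$ and let $\sigma$ be its oscillation,
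which we may assume is positive. By the maximum principle, $u$ takes values between the extremes of
$f|_{\bdy D}$.

Fix $x,y\in\V(\ol D)$, and put $z=\eta(x)$ and $s=2(\delta\vee|\eta(x)-\eta(y)|)$. Then $x,y\in\V(B_s(z))$. It
suffices to bound $|u(x)-u(y)|$ by a constant times $s^{(\chi\wedge\xi_0)/4}$, since this gives the theorem with
$\xi=\alpha(\chi\wedge\xi_0)/4$. We may assume that $R:=s^{1/4}\le(1-\rho)/4$, for otherwise the bound
$|u(x)-u(y)|\le\sigma$ is enough. Then $B_R(z)\subset B_{\rho'}(0)$ and $\delta\le s\le2\sqrt s\le R$.

\medskip\noindent\emph{Case 1: $\dist(z,\bdy D)\ge2\sqrt s$.}
Since $H_x$ meets $\ol D$, we have $B_{2\sqrt s}(z)\subset D$. So all vertices of $\V(B_{\sqrt s}(z))$ are
interior. Let $v=(u-u(x))_+/\sigma$ on $\V(\ol D)$ and $v=0$ elsewhere. This function is subharmonic at interior
vertices. By the minimum principle for $u$, it has a zero in $\V(\bdy B_t(z))$ for each $t<\sqrt s$.
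Lemma~\ref{lem-decay}, with radii $s$ and $\sqrt s$, gives $u(y)-u(x)\le\sigma(5\sqrt s)^{\xi_0}$. The same
argument applies to $-u$.

\medskip\noindent\emph{Case 2: $|z-z'|<2\sqrt s$ for some $z'\in\bdy D$.}
At each vertex of $\V(\bdy D)\cap\V(B_{2R}(z))$, the value of $u$ is within $C_f(4R)^\chi$ of $f(z')$. Put
$c=f(z')+C_f(4R)^\chi$. Let $v=(u-c)_+/\sigma$ at interior vertices and $v=0$ elsewhere. Then
$v=(u-c)_+/\sigma$ on all of $\V(\ol D)\cap\V(B_{2R}(z))$, so $v$ is subharmonic on $\V(B_R(z))$.

The set $\C\setminus D$ is connected, is unbounded, and contains $z'$. It therefore meets $\bdy B_t(z)$ for each
$t\ge2\sqrt s$, and $v$ vanishes at any vertex whose cell contains a point of this intersection.
Lemma~\ref{lem-decay}, with radii $2\sqrt s$ and $R$, shows that $u(x)$ and $u(y)$ are at most
\[
f(z')+C_f(4s^{1/4})^\chi+\sigma(10s^{1/4})^{\xi_0}.
\]
The same argument for $-u$ gives the corresponding lower bound.
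\end{proof}

\section{Proof of the key estimate}\label{sec-key}

We bound $W(S)$ by the integral of a local function $U$, show that $U$ has bounded conditional mean, and prove a
law of large numbers for its integral.

Let $\mathcal R$ be the set of integer powers of $2$ in $[\ep,16\ep^{1/10}]$, and again put $\rho'=(1+\rho)/2$.
For $z\in B_{\rho'}(0)\setminus\{0\}$, define
\begin{equation}\label{eq-U}
\theta(z):=16\ep|z|^{\gamma^2},\qquad
U(z):=\sum_{r\in\mathcal R}\frac{M(z,r)}{\theta(z)}\,\one\{m(z,r)\le\theta(z)\}.
\end{equation}
Very short edges and edges near the origin will be absorbed into the error term
\[
\Xi:=\ep\mu(\D)+\sum_{r\in\mathcal R}r^2Z_{3r},\qquad Z_r:=\frac{r^{\gamma^2}\mu(B_r(0))}{m(0,r)} .
\]

\subsection{Counting edges by position and scale}

\begin{lem}\label{lem-count}
Suppose that $\ell(e)\le4\ep^{1/10}$ whenever $H_e$ meets $B_\rho(0)$. Then for every $S\subset B_\rho(0)$,
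\[
W(S)\preceq\Xi+\int_{S'}U(z)\,dz,\qquad S':=B_{4\ep^{1/10}}(S).
\]
\end{lem}
\begin{proof}
By (G1), the edges with $\ell(e)<\ep$ contribute at most $6\ep\mu(\D)$ to $W(S)$.

Let $N(z,r)$ be the number of edges $e$ with $H_e\subset B_r(z)$ and $\ell(e)>r/4$. Consider an edge with
$\ell(e)\ge\ep$ and a point $w\in H_e\cap S$. Choose $r\in\mathcal R$ with $2\ell(e)\le r<4\ell(e)$. Then $e$ is
counted by $N(z,r)$ for every $z$ in the disk $B_{\ell(e)}(w)\subset S'$, which has area $\pi\ell(e)^2$. Hence
\begin{equation}\label{eq-count}
W(S)\le6\ep\mu(\D)+\sum_{r\in\mathcal R}\int_{S'}N(z,r)\,dz .
\end{equation}
By (G1), $N(z,r)\le6\mu(B_r(z))/\ep$. Moreover, if $N(z,r)>0$, then $B_r(z)$ contains a cell $H$ of diameter
greater than $r/8$.

If $|z|\ge2r$, the density in~\eqref{eq-mu} is within a factor $16$ of $|z|^{-\gamma^2}$ on $B_r(z)$. So
$\mu(B_r(z))/\ep\le256M(z,r)/\theta(z)$. If the cell $H$ exists, then~\eqref{eq-segment} gives
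$m(z,r)\le\nu(H)\le\theta(z)$. Thus $N(z,r)$ is at most a constant times the $r$th term of~\eqref{eq-U}.

If $|z|<2r$, then $B_r(z)\subset B_{3r}(0)$. If the cell $H$ exists, then~\eqref{eq-segment} for the larger disk
gives $\ep\ge(3r)^{-\gamma^2}m(0,3r)$. So $N(z,r)\le6Z_{3r}$. These points $z$ fill an area of $4\pi r^2$.
Inserting the two bounds into~\eqref{eq-count} proves the lemma.
\end{proof}

\subsection{The conditional mean}

Put $R=\ep^{1/30}$ and $\mathbf c(z)=(g_R(z),g_R^\IG(z))$. For small $\ep$ we have $B_R(z)\subset\D$ for all
$z\in B_{\rho'}(0)$, and $8r\le R$ for all $r\in\mathcal R$.

\begin{lem}\label{lem-mean}
There is a constant $A_1=A_1(\gamma)$ such that for each $z\in B_{\rho'}(0)\setminus\{0\}$,
\[
\E[U(z)\mid\mathbf c(z)]\le A_1\qquad\text{and}\qquad\E[U(z)^p]\preceq(\log\ep^{-1})^p .
\]
\end{lem}
\begin{proof}
The $r$th term of $U(z)$ is at most $M(z,r)/m(z,r)$, which has the law of $M_0/m_0$. So the second bound follows
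from Lemma~\ref{lem-ratio} and Minkowski's inequality.

For the first bound, use (F1), Lemma~\ref{lem-K}(c), and the independence of $g$ and $g^\IG$. They show that,
given $\mathbf c(z)$ and $X_r(z)$, the conditional law of the pair $(\ol M(z,r),\ol m(z,r))$
in~\eqref{eq-factor} is at most a constant times the law of $(M_0,m_0)$. Therefore
\begin{equation}\label{eq-walk}
\E[U(z)\mid\mathbf c(z)]\preceq
\E\Big[\sum_{r\in\mathcal R}F\big(X_r(z)-\log\theta(z)\big)\Bigm|\mathbf c(z)\Big],
\qquad F(t):=\E\big[e^tM_0\one\{e^tm_0\le1\}\big].
\end{equation}

Condition on $\mathbf c(z)$. As $r$ decreases through $\mathcal R$, the argument of $F$ performs a random walk
with Gaussian steps of mean $-\gamma Q\log2$ and variance $\gamma^2\log2$. Let $(Y_k)_{k\ge0}$ be a walk with
these steps started at $0$. By the strong Markov property, the expected number of visits of our walk to any
interval of length one is at most $\sum_k\PP[|Y_k|\le1]<\infty$, whatever its starting point. So~\eqref{eq-walk}
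is at most a constant times
\[
\sum_{j\in\Z}\sup_{[j,j+1]}F\le\E\Big[M_0\sum_{j\,:\,e^j\le1/m_0}e^{j+1}\Big]\le5\,\E[M_0/m_0]<\infty .
\qedhere
\]
\end{proof}

\subsection{Law of large numbers}

\begin{lem}\label{lem-lln}
For each deterministic Borel set $J\subset B_{\rho'}(0)$,
\[
\E\Big[\Big(\int_JU(z)\,dz-A_1\area(J)\Big)_+\Big]\preceq\delta^5 .
\]
\end{lem}
\begin{proof}
Put $T=\ep^{-1/60}$ and $\ol U(z)=U(z)\wedge T-\E[U(z)\wedge T\mid\mathbf c(z)]$. Then $|\ol U|\le T$, and
Lemma~\ref{lem-mean} gives
\begin{equation}\label{eq-split}
U(z)\le A_1+\ol U(z)+T^{1-p}U(z)^p .
\end{equation}

By Lemma~\ref{lem-K}(b), $U(z)$ is determined by the two fields on $B_s(z)$, where $s=32\ep^{1/10}\le R/4$.
If $|z-w|>2R$, then $\ol U(w)$ is measurable with respect to the $\sigma$-algebra $\mathcal F$ generated by the
two fields outside $B_R(z)$. Lemma~\ref{lem-tv}, applied to $(U(z)\wedge T)/T$, then gives
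\[
\big|\E[\ol U(z)\ol U(w)]\big|\le T\,\E\big|\E[\ol U(z)\mid\mathcal F]\big|\preceq T^2s/R .
\]
For the remaining pairs $(z,w)$ we use the trivial bound $T^2$. Thus
\[
\E\Big[\Big(\int_J\ol U(z)\,dz\Big)^2\Big]\preceq T^2(s/R+R^2)\preceq\ep^{1/30}.
\]
Integrating~\eqref{eq-split} and using Lemma~\ref{lem-mean} again, we bound the expectation in the statement by a
constant times
\[
\ep^{1/60}+\ep^{(p-1)/60}(\log\ep^{-1})^p\preceq\ep^{(p-1)/100}=\delta^5 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop-key}}

By Lemma~\ref{lem-diam} for the radius $\rho'$, the hypothesis of Lemma~\ref{lem-count} holds with probability
$1-O_\ep(\ep^{1/5})$. It implies (i).

Next we bound $\Xi$. By~\eqref{eq-scaling} and~\eqref{eq-mu}, each $Z_r$ has the law of $\mu(\D)/m_0$. By
\eqref{eq-mu-moment}, Lemma~\ref{lem-ratio}, and Cauchy--Schwarz, this variable has a finite moment of order
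$q=(p-1)/2<1$. Subadditivity gives
\[
\E[\Xi^q]\preceq\ep^q+\sum_{r\in\mathcal R}r^{2q}\preceq\ep^{q/5}.
\]
So $\Xi\le\ep^{1/10}\le\delta^2$ outside an event of probability $O_\ep(\ep^{q/10})=O_\ep(\delta)$.

Finally, consider the $O(\delta^{-2})$ squares $J$ of the grid $(\delta/4)\Z^2$ which lie in $B_{\rho'}(0)$. By
Lemma~\ref{lem-lln} and Markov's inequality, each of them satisfies $\int_JU\le(A_1+1)\area(J)$ outside an event
of probability $O_\ep(\delta^3)$. So all of them do so with probability $1-O_\ep(\delta)$.

Suppose that these three events occur, and let $S\subset B_\rho(0)$ be non-empty. For small $\ep$, the grid
squares which meet $S'$ lie in $B_\delta(S)\subset B_{\rho'}(0)$. Lemma~\ref{lem-count} now gives
\[
W(S)\preceq\delta^2+(A_1+1)\area(B_\delta(S))\preceq\area(B_\delta(S)),
\]
which is (ii). \qed

\appendix
\section{Long-range independence for the GFF}\label{sec-gff}

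The following lemma takes the place of~\cite[Lemma A.3]{GMS19}. Because we only apply it to bounded variables, a
bound in total variation is enough.

\begin{lem}\label{lem-tv}
Let $B_R(z)\subset\D$ and $s\le R/4$. Let $\mathcal F$ be the $\sigma$-algebra generated by $g$ and $g^\IG$
outside $B_R(z)$, and put $\mathbf c=(g_R(z),g_R^\IG(z))$. If $Y$ takes values in $[0,1]$ and is a function of
$(g,g^\IG)|_{B_s(z)}$, then
\[
\E\big|\E[Y\mid\mathcal F]-\E[Y\mid\mathbf c]\big|\preceq s/R .
\]
\end{lem}
\begin{proof}
By (F2), the pair of fields on $B_R(z)$ is $\mathring{\mathbf g}+\mathbf c+\mathfrak h$. Here
$\mathring{\mathbf g}$ is a pair of independent zero-boundary GFFs which is independent of $\mathcal F$, and
$\mathfrak h$ is an $\mathcal F$-measurable pair of harmonic functions. The covariance formula in (F2) shows that
for $w\in B_{2s}(z)$,
\[
\E|\mathfrak h(w)|^2\preceq s^2/R^2,\qquad\E|\nabla\mathfrak h(w)|^2\preceq1/R^2 .
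\]
Let $\phi:\C\to[0,1]$ be smooth, equal to $1$ on $B_s(z)$, and supported in $B_{2s}(z)$, with
$|\nabla\phi|\le2/s$. Then the Dirichlet norm of $\phi\mathfrak h$ satisfies
$\E\|\phi\mathfrak h\|_\nabla^2\preceq s^2/R^2$.

View $Y$ as a function of the fields. Averaging over $\mathring{\mathbf g}$ only, we have
\[
\E[Y\mid\mathcal F]=\E_{\mathring{\mathbf g}}\big[Y(\mathring{\mathbf g}+\mathbf c+\phi\mathfrak h)\big].
\]
Put $\Phi(\mathbf c)=\E_{\mathring{\mathbf g}}[Y(\mathring{\mathbf g}+\mathbf c)]$. Adding a deterministic function
$k$ to $\mathring{\mathbf g}$ shifts a single standard Gaussian coordinate by $\|k\|_\nabla$, so it changes the
law by at most $\|k\|_\nabla$ in total variation. Hence
\[
\E\big|\E[Y\mid\mathcal F]-\Phi(\mathbf c)\big|\le\E\|\phi\mathfrak h\|_\nabla\preceq s/R .
\]
Since $\mathbf c$ is $\mathcal F$-measurable, Jensen's inequality gives the same bound with $\E[Y\mid\mathbf c]$ in
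place of $\E[Y\mid\mathcal F]$. The lemma follows from the triangle inequality.
\end{proof}

\end{document}
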